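\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theoremintro}{Theorem}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Cor}[Definition]{Corollary}
\newtheorem{Remark}[Definition]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\V}{\mathcal V}
\newcommand{\CTM}{\C TM}
\newcommand{\SL}{SL(2,\C)}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\mon}{\mathrm{mon}}

\title[On the Gauss-Codazzi theorem for complex metrics]{On the Gauss-Codazzi theorem for immersions into $SL(2,\C)$ and into $\X_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

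\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

By the classical theorem of Bonnet, a simply connected hypersurface of a real space form can be recovered from its \emph{first fundamental form} and its \emph{shape operator}, and the equations of Gauss and Codazzi are the only constraints on these two tensors. Bonsante and El Emam \cite{BE} extended this theorem to immersions of real manifolds into the complex quadrics
\[
\X_{n+1}=\{z\in\C^{n+2}\ |\ z_1^2+\dots+z_{n+2}^2=-1\},
\]
the holomorphic Riemannian space forms of curvature $-1$. The quadric $\X_3$ is the group $\SL$.

In this article we give a short, self-contained proof of their theorem in every dimension. It rests on one linear system, satisfied by the height functions of the immersion, and on two properties of it:
\begin{itemize}
\item the system conserves a quadratic form, and an immersion is the same thing as an orthonormal basis of $n+2$ solutions;
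\item if the system is solved along a family of paths, then its defect across the paths is again a solution along them, up to an error given by the Gauss and Codazzi equations.
\end{itemize}
The only existence theorem we use is the one for linear ordinary differential equations.

\subsection{Immersions of manifolds into $\X_{n+1}$}
A \emph{complex metric} on a manifold $M$ is a smooth field $g$ of non-degenerate symmetric $\C$-bilinear forms on $\CTM=TM\otimes\C$. It has a Levi-Civita connection $\nabla$ with curvature $R$. The shape operator of an isometric immersion changes sign with the unit normal, and we fix this sign by means of a volume form of $g$ (Section \ref{extrinsic}). The main theorem of \cite{BE}, proved there in Sections 3 and 4, is the following.

\begin{theoremintro}\label{main}
Let $M$ be a simply connected manifold of dimension $n$ with a complex metric $g$, and fix a volume form of $g$. Let $\Psi$ be a $g$-self-adjoint endomorphism of $\CTM$. There is an isometric immersion $\sigma\colon(M,g)\to\X_{n+1}$ with shape operator $\Psi$ if and only if, for all $X,Y,Z\in\CTM$,
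\begin{align}
d^\nabla\Psi&=0,\label{codazzi}\\
R(X,Y)Z&=g(\Psi Y,Z)\Psi X-g(\Psi X,Z)\Psi Y-g(Y,Z)X+g(X,Z)Y.\label{gauss}
\end{align}
Any two such immersions differ by a unique element of $SO(n+2,\C)$.
\end{theoremintro}

For $n=2$ the target is $\SL$ and \eqref{gauss} reads $K_g=-1+\det\Psi$. This is the form in which the theorem appears in the introduction of \cite{BE}; see Corollary \ref{surfaces}.

\subsection{Relation with earlier proofs}
In \cite{BE} the two equations are first derived from the ambient curvature. Uniqueness is obtained by lifting the immersion to $SO(n+2,\C)$ through local orthonormal frames. Existence is obtained by verifying the Maurer-Cartan equation, applying the Frobenius Theorem, and patching the local immersions along chains of open sets.

The shortest earlier argument that we know is written for real metrics, and adapts to complex ones. One puts a connection on $TM\oplus\R^2$, verifies that it is metric and flat, and invokes the triviality of flat bundles over simply connected manifolds. See \cite[Chapter 1]{DT}, and \cite[Section 5.2]{BB}, where the proof for surfaces in $\mathbb H^3$ is attributed to Labourie. For a related theorem on complex affine immersions, see \cite[Section 3.3]{ES}. Our proof saves the following with respect to the flat bundle argument.
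\begin{itemize}
\item It invokes no integrability theorem. The verification of flatness and the computation behind the theorem on flat bundles become a single identity, Lemma \ref{key}, which also gives the necessity of the equations.
\item It does not treat position and normal separately. Over $\C$ the vector $i\sigma$ is a second unit normal, with shape operator $i\cdot\id$, so only two derivatives have to be computed.
\item The immersion is obtained by evaluating solutions, so uniqueness and equivariance are linear algebra in one fixed vector space.
\end{itemize}

The gain is one of economy, and we do not claim a new mechanism. Our system is the Gauss-Weingarten system paired with a constant vector, that is, the equation of parallel sections for the connection just mentioned. Varying a path is the classical way to prove that flat parallel transport is homotopy invariant. The idea of studying a space of solutions through a conserved quadratic form comes from Obata's equation \cite{Obata} and its generalizations \cite{HPW}; for $\Psi=0$ our system reduces to an equation of this type.

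\subsection{Codimension zero and holomorphic dependence}
Two further results of \cite{BE} follow in a few lines: the theorem on immersions of codimension zero (Corollary \ref{codimzero}), and the holomorphic dependence on the data (Theorem \ref{holo}), whose global form needs a hypothesis on the parameter space. We do not revisit the results of \cite{BE} on real space forms and on uniformization.

\section{The spaces $\X_n$ and complex metrics}

\subsection{The spaces $\X_n$}\label{spaces}
We write $\inner{z,z'}=\sum_j z_jz'_j$. The quadric $\X_n\subset\C^{n+1}$ carries the restriction of this form to its tangent spaces $T_z\X_n=z^\perp$, and $O(n+1,\C)$ acts on it by isometries.

Any two non-degenerate complex quadratic spaces of the same dimension are isometric. In particular $\C^4$ is isometric to $(Mat(2,\C),-\det)$, and this identifies $\X_3$ with $\SL$. The action $(A,B)\cdot C=ACB^{-1}$ of $\SL\times\SL$ preserves $\det$ and has kernel $\{\pm(I_2,I_2)\}$. By connectedness and dimension, its image is $SO(4,\C)$.

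\subsection{Complex metrics}
Manifolds are smooth and connected, and differentials, brackets and tensors are extended $\C$-linearly to $\CTM$. The Koszul formula only requires non-degeneracy, so a complex metric $g$ has a unique torsion-free compatible connection $\nabla$ on $\CTM$. For an endomorphism $B$ of $\CTM$ we set
\[
R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]},\qquad
d^\nabla B(X,Y)=\nabla_X(BY)-\nabla_Y(BX)-B[X,Y].
\]
Thus $d^\nabla\id=0$. If $c(s,t)$ is a smooth map into $M$, with $S=\partial_sc$ and $T=\partial_tc$, and $W$ is a complex vector field along $c$, then as for any connection
\begin{equation}\label{commute}
\nabla_t\nabla_sW-\nabla_s\nabla_tW=R(T,S)W,\qquad
\nabla_t(BS)-\nabla_s(BT)=d^\nabla B(T,S).
\end{equation}

We recall that a linear ordinary differential equation with smooth coefficients on $[0,1]$ has a unique solution with given initial value. If the coefficients and the initial value depend smoothly on parameters, and holomorphically on some of them, then so does the solution.

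\section{Hypersurfaces of $\X_{n+1}$ and their height functions}

From now on $M$ has dimension $n$ and $g$ is a complex metric on $M$.

\subsection{Extrinsic geometry}\label{extrinsic}
A smooth map $\sigma\colon M\to\X_{n+1}$ is an \emph{isometric immersion} if $\inner{d\sigma X,d\sigma Y}=g(X,Y)$ on $\CTM$. Then $d\sigma(\C T_xM)$ is a non-degenerate hyperplane of $\sigma(x)^\perp$, so locally it has a unit normal $\nu$ in $\sigma^\perp$, unique up to sign. Since $d\nu$ is orthogonal to $\nu$ and to $\sigma$, we have $d\nu=d\sigma\circ\Psi$ for an endomorphism $\Psi$ of $\CTM$, the \emph{shape operator}. It is self-adjoint, because $g(\Psi X,Y)=-\inner{\nu,XY\sigma}$ is symmetric.

The component of $X(d\sigma Y)$ along $d\sigma(\CTM)$ defines a torsion-free connection compatible with $g$. Hence this component is $d\sigma(\nabla_XY)$.

A \emph{volume form} of $g$ is a smooth complex $n$-form equal to $\pm1$ on orthonormal bases. Locally there are exactly two, opposite to each other, so the same holds globally when $M$ is simply connected. A choice of $\nu$ induces the volume form
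\begin{equation}\label{volume}
(X_1,\dots,X_n)\mapsto\det(d\sigma X_1,\dots,d\sigma X_n,\nu,i\sigma),
\end{equation}
and in Theorem \ref{main} the normal is the one inducing the given volume form. Some such convention is needed, since a reflection applied to both $\sigma$ and $\nu$ preserves $g$ and $\Psi$. In \cite[Section 4.1]{BE} the sign of $\nu$ is likewise fixed by an orientation condition.

\begin{Definition}
Let $\Psi$ be a $g$-self-adjoint endomorphism of $\CTM$. A \emph{realization} of $(g,\Psi)$ is a pair $(\sigma,\nu)$, where $\sigma\colon (M,g)\to\X_{n+1}$ is an isometric immersion and $\nu$ is a unit normal with $d\nu=d\sigma\circ\Psi$.
\end{Definition}

We put
\[
B_1=\Psi,\quad B_2=i\cdot\id,\qquad\text{and, for a realization,}\qquad N_1=\nu,\quad N_2=i\sigma .
\]
The indices $a,b$ range over $\{1,2\}$. The vectors $N_a$ are orthonormal and $dN_a=d\sigma\circ B_a$. The Gauss equation \eqref{gauss} says that the tensor
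\[
G(X,Y)Z=R(X,Y)Z-\sum_a\big(g(B_aY,Z)B_aX-g(B_aX,Z)B_aY\big)
\]
vanishes.

\subsection{The system of height functions}
Fix $g$ and a self-adjoint $\Psi$. Consider triples $\xi=(W,w_1,w_2)$, made of a complex vector field and two complex functions. Let $\V$ be the vector space of smooth triples on $M$ such that, for all $X$,
\begin{equation}\label{system}
\nabla_XW+\sum_aw_aB_aX=0,\qquad Xw_a-g(W,B_aX)=0 .
\end{equation}
For a triple defined along a path $c(t)$, we denote by $L_t\xi$ the triple of left-hand sides of \eqref{system} for $X=\partial_tc$. The equation $L_t\xi=0$ is a linear ordinary differential equation. Therefore an element of $\V$ is determined by its value at any point $x$: the evaluation
\[
\ev_x\colon\V\to E_x:=\C T_xM\oplus\C^2
\]
is injective. The space $E_x$ carries the non-degenerate quadratic form $q(\xi)=g(W,W)+w_1^2+w_2^2$. For $\xi\in\V$,
\[
Xq(\xi)=-2\sum_aw_a\,g(B_aX,W)+2\sum_aw_a\,g(W,B_aX)=0 .
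\]
So $q$ defines a quadratic form on $\V$, preserved by every $\ev_x$.

\begin{Proposition}\label{dictionary}
Realizations of $(g,\Psi)$ are in bijection with linear isometries $A\colon\C^{n+2}\to(\V,q)$. Writing $Ae=(W^e,w^e_1,w^e_2)$, the bijection is given by
\begin{equation}\label{decomposition}
e=d\sigma(W^e)+\sum_aw^e_aN_a\qquad\text{for all }e\in\C^{n+2}.
\end{equation}
\end{Proposition}

\begin{proof}
Given a realization, the orthogonal decomposition \eqref{decomposition} defines a triple $Ae$ with $q(Ae)=\inner{e,e}$. Differentiating \eqref{decomposition} and taking the component along $d\sigma(\CTM)$ gives the first equation of \eqref{system}. Differentiating the height function $w^e_a=\inner{e,N_a}$ gives the second.

Conversely, let $A$ be given. Then $\ev_x\circ A\colon\C^{n+2}\to E_x$ is an isometry between non-degenerate spaces of the same dimension. Its inverse $P_x$ is smooth in $x$ and satisfies
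\[
\inner{e,P_x(X,y_1,y_2)}=g(W^e,X)+\sum_aw_a^ey_a .
\]
Set $N_1=P(0,1,0)$ and $N_2=P(0,0,1)$, so that $\inner{e,N_a}=w^e_a$. The second equation of \eqref{system} now says that $dN_a(X)=P(B_aX,0,0)$. For $\sigma=-iN_2$ and $\nu=N_1$ this means
\[
d\sigma(X)=P(X,0,0),\qquad d\nu=d\sigma\circ\Psi .
\]
As $P$ is an isometry, $(\sigma,\nu)$ is a realization and \eqref{decomposition} holds. It is the only realization associated with $A$, since \eqref{decomposition} forces $\inner{e,N_a}=w^e_a$.
\end{proof}

\subsection{The equations of Gauss and Codazzi}

\begin{Lemma}\label{key}
Let $c(s,t)$ be a smooth map into $M$, and put $S=\partial_sc$, $T=\partial_tc$ and $C=d^\nabla\Psi(T,S)$. If a smooth triple $\xi=(W,w_1,w_2)$ along $c$ satisfies $L_t\xi=0$, then
\[
L_t(L_s\xi)=\big(G(T,S)W+w_1C,\ -g(W,C),\ 0\big).
\]
\end{Lemma}

\begin{proof}
Write $L_s\xi=(Z,z_1,z_2)$, so that
\[
Z=\nabla_sW+\sum_aw_aB_aS,\qquad z_a=\partial_sw_a-g(W,B_aS).
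\]
Let $C_a=d^\nabla B_a(T,S)$; thus $C_1=C$ and $C_2=0$. Commute the derivatives by \eqref{commute}, and substitute $\nabla_tW=-\sum_aw_aB_aT$ and $\partial_tw_a=g(W,B_aT)$. We get
\begin{align*}
\nabla_tZ&=R(T,S)W+\sum_a\big(g(W,B_aT)B_aS-(\partial_sw_a)B_aT+w_aC_a\big)\\
&=-\sum_az_aB_aT+G(T,S)W+w_1C,\\
\partial_tz_a&=g(\nabla_sW,B_aT)-g(\nabla_tW,B_aS)-g(W,C_a)\\
&=g(Z,B_aT)-g(W,C_a)+\sum_bw_b\big(g(B_bT,B_aS)-g(B_bS,B_aT)\big).
\end{align*}
The last sum is zero because $B_1$ and $B_2$ are self-adjoint and commute.
\end{proof}

\begin{Theorem}[Gauss-Codazzi, necessity]\label{necessity}
If $(g,\Psi)$ has a realization, then \eqref{codazzi} and \eqref{gauss} hold.
\end{Theorem}

\begin{proof}
Given $S,T\in T_xM$, choose a map $c$ with these partial derivatives at $x$. By Proposition \ref{dictionary}, every $(W,w_1,w_2)\in E_x$ is the value of some $\xi\in\V$. Along $c$ we have $L_t\xi=L_s\xi=0$, so Lemma \ref{key} gives $G(T,S)W+w_1d^\nabla\Psi(T,S)=0$. Since $W$ and $w_1$ are arbitrary, $G$ and $d^\nabla\Psi$ vanish on real vectors $T,S$, hence on all of $\CTM$.
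\end{proof}

\section{Integration of the equations}

\begin{Theorem}[Gauss-Codazzi, sufficiency]\label{sufficiency}
Let $M$ be simply connected and let $(g,\Psi)$ satisfy \eqref{codazzi} and \eqref{gauss}. Then $(g,\Psi)$ has a realization, and $O(n+2,\C)$ acts simply transitively on the set of realizations.
\end{Theorem}

An element $\phi\in O(n+2,\C)$ multiplies the volume form \eqref{volume} by $\det\phi$. So both volume forms of $g$ occur, and the realizations inducing a given one form a single free orbit of $SO(n+2,\C)$. Theorem \ref{main} therefore follows from Theorems \ref{necessity} and \ref{sufficiency}. We record the case of surfaces.

\begin{Cor}\label{surfaces}
Let $g$ be a complex metric on a simply connected surface, with a fixed volume form, and let $\Psi$ be $g$-self-adjoint. Then $\Psi$ is the shape operator of an isometric immersion into $\SL$ if and only if $d^\nabla\Psi=0$ and $K_g=-1+\det\Psi$. The immersion is unique up to the action of $(\SL\times\SL)/\{\pm(I_2,I_2)\}$.
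\end{Cor}

\begin{proof}
The form $g(G(X,Y)Z,U)$ is skew in $X,Y$ and in $Z,U$. In an orthonormal basis it is thus determined by $g(G(X_1,X_2)X_2,X_1)=K_g+1-\det\Psi$. Apply Theorem \ref{main} and Section \ref{spaces}.
\end{proof}

\subsection{Proof of Theorem \ref{sufficiency}}

\begin{proof}[Uniqueness]
Since $\dim\V\le n+2$, every linear isometry $\C^{n+2}\to\V$ is onto. Any two of them are therefore related by $A'=A\phi^{-1}$ for a unique $\phi\in O(n+2,\C)$. By \eqref{decomposition}, this relation is equivalent to $(\sigma',\nu')=(\phi\sigma,\phi\nu)$.
\end{proof}

\begin{proof}[Existence]
Fix $x_0\in M$. It suffices to extend every $\xi_0\in E_{x_0}$ to an element of $\V$. Indeed, $(\V,q)$ is then isometric to $E_{x_0}$, hence to $\C^{n+2}$, and Proposition \ref{dictionary} applies.

Let $c\colon[0,1]^2\to M$ be smooth with $c(s,0)=x_0$. Solve $L_t\xi=0$ with $\xi(s,0)=\xi_0$. At $t=0$ both $c$ and $\xi$ are constant in $s$, so $L_s\xi=0$ there. By Lemma \ref{key} we have $L_t(L_s\xi)=0$, and uniqueness for this ordinary differential equation gives
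\begin{equation}\label{across}
L_s\xi=0\quad\text{on }[0,1]^2 .
\end{equation}

If $c(s,1)$ is also constant, then at $t=1$ equation \eqref{across} reads $\partial_s\xi(s,1)=0$. Any two smooth paths from $x_0$ to a point $x$ are smoothly homotopic with fixed endpoints. So the final value of the solution depends only on $x$. Call it $\xi(x)$; the constant path shows that $\xi(x_0)=\xi_0$.

For $y$ near $x$, choose paths $c_y$ from $x_0$ to $y$ depending smoothly on $y$. For instance, in a chart centred at $x$ take $c_y(t)=c_x(t)+\chi(t)y$, where $\chi$ is supported near $t=1$ and $\chi(1)=1$. Then $\xi(y)$ is smooth in $y$. For any curve $y(s)$ near $x$, equation \eqref{across} for $c(s,t)=c_{y(s)}(t)$ says, at $t=1$, that $\xi$ satisfies \eqref{system} along $y(s)$. Hence $\xi\in\V$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{Remark}\label{monodromy}
If a group $\Gamma$ acts on $M$ preserving $g$ and $\Psi$, then $(\sigma\circ\gamma,\nu\circ\gamma)$ is a realization for each $\gamma\in\Gamma$. By uniqueness it equals $\mon(\gamma)\cdot(\sigma,\nu)$ for a representation $\mon\colon\Gamma\to O(n+2,\C)$. This representation takes values in $SO(n+2,\C)$ exactly when $\Gamma$ preserves the volume form. In particular, a solution of \eqref{codazzi} and \eqref{gauss} on any manifold gives an equivariant immersion of its universal cover.
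\end{Remark}

\subsection{Immersions of codimension zero}

\begin{Cor}\label{codimzero}
A complex metric on a simply connected manifold $M$ of dimension $n\geq2$ has constant sectional curvature $-1$ if and only if it is induced by an immersion $M\to\X_n$. The immersion is unique up to $O(n+1,\C)$.
\end{Cor}

\begin{proof}
Non-degenerate planes are dense, so by the usual polarization the curvature is $-1$ exactly when \eqref{gauss} holds with $\Psi=0$. A realization of $(g,0)$ has constant $\nu$, which we may move to the last basis vector of $\C^{n+2}$. Such realizations are precisely the isometric immersions into $\X_{n+1}\cap\nu^\perp=\X_n$, and the stabilizer of $\nu$ is $O(n+1,\C)$.
\end{proof}

\section{On holomorphic families of data}

Let $\Lambda$ be a complex manifold and let $M$ be any manifold of dimension $n$. Let $(g_\lambda,\Psi_\lambda)$ be solutions of \eqref{codazzi} and \eqref{gauss} on $M$ that are smooth on $\Lambda\times M$ and holomorphic in $\lambda$. Lift them to $\widetilde M$ and fix $x_0\in\widetilde M$.

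\begin{Theorem}\label{holo}
Assume there are linear isometries $Q_\lambda\colon\C^{n+2}\to(E_{x_0},q_\lambda)$ depending holomorphically on $\lambda$. Then there are realizations $(\sigma_\lambda,\nu_\lambda)$ on $\widetilde M$ that are smooth on $\Lambda\times\widetilde M$ and holomorphic in $\lambda$. For each $\gamma\in\pi_1(M)$, the matrix $\mon_\lambda(\gamma)$ is holomorphic in $\lambda$.
\end{Theorem}

\begin{proof}
Take $A_\lambda=\ev_{x_0}^{-1}\circ Q_\lambda$. By the Koszul formula, the coefficients of \eqref{system} are smooth, and holomorphic in $\lambda$. Solving along the paths $c_y$ above, we see that the same holds for $\ev_x\circ A_\lambda$, for its inverse $P_{\lambda,x}$, and hence for $\sigma_\lambda$ and $\nu_\lambda$. Finally,
\[
\mon_\lambda(\gamma)=P_{\lambda,\gamma x_0}\circ(d\gamma\oplus\id)\circ P_{\lambda,x_0}^{-1}.\qedhere
\]
\end{proof}

By the Gram-Schmidt process, the maps $Q_\lambda$ exist near every point of $\Lambda$. Since the conjugacy class of $\mon_\lambda$ does not depend on the realization, it defines a holomorphic map from the whole of $\Lambda$ to the $O(n+2,\C)$-character variety. If the $g_\lambda$ come with volume forms on $M$ that are continuous in $\lambda$, the realizations inducing them give a holomorphic map to the $SO(n+2,\C)$-character variety.

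\begin{Remark}
In \cite{BE} the global family $\sigma_\lambda$ is asserted for arbitrary $\Lambda$, but some hypothesis is needed. Take $M=\R$, $\Lambda=\C^*$, $g_\lambda=\lambda\,dx^2$ and $\Psi_\lambda=\id$. For a smooth family $\sigma_\lambda$ with these data, the normal $\nu_\lambda=\sigma_\lambda-\sigma_\lambda''/\lambda$ would be continuous in $\lambda$. Then $\det(\sigma_\lambda',\nu_\lambda,i\sigma_\lambda)$ would be a continuous square root of $\lambda$ on $\C^*$, which is impossible.
\end{Remark}

\begin{thebibliography}{9}

\bibitem{BE} F. Bonsante and C. El Emam, \emph{On immersions of surfaces into $SL(2,\C)$ and geometric consequences}, arXiv:2002.00810 (2020).

\bibitem{BB} M. Bridgeman and K. Bromberg, \emph{Epstein surfaces, $W$-volume, and the Osgood-Stowe differential}, arXiv:2402.15065 (2024).

\bibitem{DT} M. Dajczer and R. Tojeiro, \emph{Submanifold Theory: Beyond an Introduction}, Universitext, Springer, 2019.

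\bibitem{ES} C. El Emam and N. Sagman, \emph{Complex affine spheres and a Bers theorem for $SL(3,\C)$}, arXiv:2406.15287 (2024).

\bibitem{HPW} C. He, P. Petersen and W. Wylie, \emph{Warped product rigidity}, arXiv:1110.2455 (2011).

\bibitem{Obata} M. Obata, \emph{Certain conditions for a Riemannian manifold to be isometric with a sphere}, J. Math. Soc. Japan \textbf{14} (1962), 333--340.

\end{thebibliography}

\end{document}
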